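\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\title[A short proof of local uniqueness with partial data]{A short proof of local uniqueness for the Schr\"odinger equation with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harrach and Ullrich proved that two bounded, uniformly positive potentials have different local Neumann-to-Dirichlet operators if they are ordered and not identical in a connected neighborhood of the measurement set. We give a short proof, valid in every dimension $n\geq 2$. It tests the solutions against a single source term and exploits the sign of that source. Neither unique continuation from sets of positive measure nor an approximation theorem is needed.
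\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subseteq\R^n$, $n\geq 2$, be a bounded Lipschitz domain and let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. All functions are real-valued, and relations between them are meant almost everywhere. We write $L^\infty_+(\Omega)$ for the set of $q\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}q>0$. For such $q$,
\[
 b_q(u,w):=\int_\Omega(\nabla u\cdot\nabla w+quw)\dx
\]
is an equivalent inner product on $H^1(\Omega)$. Hence each $g\in L^2(\Gamma)$ determines a unique $u_q^{(g)}\in H^1(\Omega)$ with
\begin{equation}\label{eq:weak}
 b_q\bigl(u_q^{(g)},w\bigr)=\int_\Gamma gw\ds\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
This is the weak solution of $-\Delta u+qu=0$ in $\Omega$ with Neumann data $g$ on $\Gamma$ and $0$ on $\partial\Omega\setminus\Gamma$. The \emph{local Neumann-to-Dirichlet operator}
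\[
 \Lambda_\Gamma(q):L^2(\Gamma)\to L^2(\Gamma),\qquad g\mapsto u_q^{(g)}\big|_\Gamma,
\]
is self-adjoint because $b_q$ is symmetric, and compact because the trace operator is compact.\footnote{The boundedness of $\Omega$ is used only to ensure that the trace operator $H^1(\Omega)\to L^2(\Gamma)$ is compact.}

The purpose of this note is to give a short proof of the following result, which Harrach and Ullrich \cite[Theorem 1.1]{HU} obtained for $n\geq3$.

\begin{theorem}\label{th:main}
Let $V\subseteq\R^n$ be open and connected with $\Gamma:=\partial\Omega\cap V\neq\emptyset$, and let $q_1,q_2\in L^\infty_+(\Omega)$ satisfy $q_1\geq q_2$ on $\Omega\cap V$. If $q_1\not\equiv q_2$ on $\Omega\cap V$, then $\Lambda_\Gamma(q_2)-\Lambda_\Gamma(q_1)$ has a positive eigenvalue. In particular, $\Lambda_\Gamma(q_1)\neq\Lambda_\Gamma(q_2)$.
\end{theorem}

The question goes back to Calder\'on \cite{Cal}. For full data and $n\geq 3$, the fundamental uniqueness theorem is due to Sylvester and Uhlmann \cite{SU}. For partial data we mention Imanuvilov, Uhlmann and Yamamoto \cite{IUY} in the plane, Kenig, Sj\"ostrand and Uhlmann \cite{KSU} and Isakov \cite{Isa} in higher dimensions, and the recent local result of Uhlmann and Wang \cite{UW} in dimension three. Theorem \ref{th:main} requires an ordering, but it allows merely bounded potentials and places no geometric condition on $\Gamma$.

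The proof in \cite{HU} combines a monotonicity inequality with localized potentials in the sense of Gebauer \cite{Geb}. To construct these, it introduces two operators that map interior sources to boundary values. It shows by a gluing argument that their ranges intersect trivially, and by unique continuation from sets of positive measure that one of the ranges is dense. The latter tool rests on the strong unique continuation theorem together with a result of de Figueiredo and Gossez \cite{FG}.

Harrach, Pohjola and Salo \cite{HPS} extended the theorem to $n\geq2$ and to potentials of arbitrary sign, and obtained infinitely many positive eigenvalues. They also gave a second construction of localized potentials, by Runge approximation. This route again uses unique continuation from sets of positive measure, for which they supply a separate quasiconformal argument in the plane \cite[Section 2.3]{HPS}.

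We work instead with one source term, the restriction of $q_1-q_2$ to a ball, and use that it is nonnegative. If the theorem failed, this source would generate a compactly supported supersolution, and two test functions show that there is none except zero. This takes the place of the density statement, the gluing and the approximation. Beyond basic facts on Hilbert and Sobolev spaces, we quote only the classical unique continuation theorem from \emph{open} sets, which the earlier proofs need as well.

The individual tools are not new. The monotonicity inequality and the extension by zero across $\Gamma$ are as in \cite{HU}. Our Hahn--Banach step is the argument behind the range criterion \cite[Theorem 4.1]{HU}, and combining duality with unique continuation goes back to Lax \cite{Lax} and Malgrange \cite{Mal}. The vanishing of compactly supported supersolutions is a special case of the strong maximum principle \cite[Theorem 8.19]{GT}, although we prove it directly. Harrach and Lin \cite[Theorem 1.2]{HL} use positivity for globally ordered potentials in the fractional Schr\"odinger equation. We have not found it used for the local statement above, where $q_1-q_2$ may change sign outside $V$.

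Section \ref{sec:proof} derives Theorem \ref{th:main} from two lemmas. The first is the monotonicity inequality and is proven in Section \ref{sec:mono}. The second concerns nonnegative sources and is proven in Section \ref{sec:sources}.

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

From now on, $V$, $\Gamma$, $q_1$ and $q_2$ are as in the first sentence of Theorem \ref{th:main}. We abbreviate
\[
 p:=q_1-q_2,\qquad D:=\Omega\setminus V,\qquad u^{(g)}:=u^{(g)}_{q_1}.
\]

\begin{lemma}\label{lemma:mono}
For every $g\in L^2(\Gamma)$,
\[
 \bigl(g,(\Lambda_\Gamma(q_2)-\Lambda_\Gamma(q_1))g\bigr)_{L^2(\Gamma)}\geq\int_\Omega p\,\bigl(u^{(g)}\bigr)^2\dx .
\]
\end{lemma}

The second lemma says that a nonnegative source in a ball inside $\Omega\cap V$ cannot be hidden from $\Gamma$ by any source outside $V$.

\begin{lemma}\label{lemma:sources}
Let $B\subseteq\Omega\cap V$ be a closed ball, and let $F\in L^2(\Omega)$ satisfy $F\geq0$ on $B$ and $F=0$ on $(\Omega\cap V)\setminus B$. If
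\[
 \int_\Omega Fu^{(g)}\dx=0\qquad\text{for all }g\in L^2(\Gamma),
\]
then $F=0$ on $B$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\Lambda_\Gamma(q_2)-\Lambda_\Gamma(q_1)$ has no positive eigenvalue. Being compact and self-adjoint, it is then negative semidefinite. We show that $p=0$ on every closed ball $B\subseteq\Omega\cap V$. This suffices, since countably many such balls cover $\Omega\cap V$.

By Lemma \ref{lemma:mono}, every $u=u^{(g)}$ satisfies $\int_\Omega pu^2\dx\leq0$. As $p\geq0$ on $\Omega\cap V$,
\[
 \int_Bpu^2\dx\leq\int_{\Omega\cap V}pu^2\dx\leq-\int_Dpu^2\dx\leq\|p\|_{L^\infty(\Omega)}\|u\|_{L^2(D)}^2 .
\]
The Cauchy--Schwarz inequality then gives
\[
 \Bigl|\int_Bpu\dx\Bigr|\leq\Bigl(\int_Bp\dx\Bigr)^{1/2}\Bigl(\int_Bpu^2\dx\Bigr)^{1/2}\leq C\|u\|_{L^2(D)},
\]
with $C$ independent of $g$. Thus $u^{(g)}|_D\mapsto\int_Bpu^{(g)}\dx$ is a well-defined bounded linear functional on a subspace of $L^2(D)$. By the theorems of Hahn--Banach and Riesz, there is $h\in L^2(D)$ with
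\[
 \int_Bpu^{(g)}\dx=\int_Dhu^{(g)}\dx\qquad\text{for all }g\in L^2(\Gamma).
\]
(If $D$ has measure zero, then $h=0$.) Lemma \ref{lemma:sources}, applied to $F:=p\chi_B-h\chi_D$, yields $p=0$ on $B$.
\end{proof}

\section{The monotonicity inequality}\label{sec:mono}

Lemma \ref{lemma:mono} is \cite[Lemma 2.1]{HU}; see also \cite[Lemma 4.1]{Har}, and \cite{KSS,Ike} for the conductivity equation. We recall the standard computation.

\begin{proof}[Proof of Lemma \ref{lemma:mono}]
Put $u_i:=u^{(g)}_{q_i}$ and $e_i:=(g,\Lambda_\Gamma(q_i)g)_{L^2(\Gamma)}$ for $i=1,2$. By \eqref{eq:weak}, we have $b_{q_i}(u_i,u_j)=e_j$ for $i,j\in\{1,2\}$. Hence
\[
 0\leq b_{q_2}(u_2-u_1,u_2-u_1)=e_2-2e_1+\Bigl(e_1-\int_\Omega pu_1^2\dx\Bigr),
\]
which is the assertion.
\end{proof}

\section{Nonnegative sources}\label{sec:sources}

We use the following classical theorem, which originates with Carleman \cite{Car} and M\"uller \cite{Mul}; see \cite[Theorem XIII.63]{RS} or \cite[Theorem 17.2.6]{Hor}. These references apply to weak solutions, since $\Delta v\in L^2$ implies $v\in H^2_{\mathrm{loc}}$.

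\begin{theorem}[Unique continuation from open sets]\label{th:ucp}
Let $W\subseteq\R^n$ be open and connected, let $q\in L^\infty(W)$, and let $v\in H^1(W)$ be a weak solution of $-\Delta v+qv=0$ in $W$. If $v$ vanishes on a non-empty open subset of $W$, then $v=0$ in $W$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma:sources}]
Write $q:=q_1$, and let $v\in H^1(\Omega)$ be the solution of
\begin{equation}\label{eq:v}
 b_q(v,w)=\int_\Omega Fw\dx\qquad\text{for all }w\in H^1(\Omega).
\end{equation}

\emph{Step 1: $v$ vanishes on $V\setminus B$.}
By \eqref{eq:weak} and \eqref{eq:v},
\[
 \int_\Gamma gv\ds=b_q\bigl(u^{(g)},v\bigr)=\int_\Omega Fu^{(g)}\dx=0\qquad\text{for all }g\in L^2(\Gamma),
\]
so $v|_\Gamma=0$. Extend $v$ and $q$ by zero to $V\setminus\Omega$. For $w\in C_c^\infty(V)$ the product $vw$ has zero trace on all of $\partial\Omega$, so that $\int_\Omega v\nabla w\dx=-\int_\Omega w\nabla v\dx$. Hence $v\in H^1(V)$, and its gradient is the extension of $\nabla v$ by zero. Equation \eqref{eq:v} now gives
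\begin{equation}\label{eq:vV}
 \int_V(\nabla v\cdot\nabla w+qvw)\dx=\int_BFw\dx\qquad\text{for all }w\in C_c^\infty(V).
\end{equation}
In particular, $-\Delta v+qv=0$ in $V\setminus B$.

The open set $V\setminus B$ is connected. Indeed, $V$ contains a thin spherical shell around $B$, this shell is connected because $n\geq2$, and any path in $V$ from a point of $V\setminus B$ to $B$ enters the shell before it reaches $B$. Moreover, $v$ vanishes on the open subset $V\setminus\overline\Omega$, which is non-empty because $\Gamma\neq\emptyset$ and $\Omega$ lies locally on one side of its boundary. Theorem \ref{th:ucp} shows that $v=0$ on $V\setminus B$.

\emph{Step 2: $F$ vanishes on $B$.}
Both sides of \eqref{eq:vV} are now integrals over $B$. By cutoff and density, \eqref{eq:vV} therefore holds for all $w\in H^1_{\mathrm{loc}}(V)$. The choice $w:=\min(v,0)$ gives
\[
 \int_B\bigl(|\nabla w|^2+qw^2\bigr)\dx=\int_BFw\dx\leq0 .
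\]
Since $q>0$ on $B$, it follows that $v\geq0$ on $B$. Next we choose $w:=e^{kx_1}$ with $k^2=\|q\|_{L^\infty(\Omega)}$. As $v$ has compact support in $V$, integration by parts gives
\[
 \int_BFw\dx=\int_Bv\,(-\Delta w+qw)\dx=\int_B(q-k^2)\,vw\dx\leq0 .
\]
Since $F\geq0$ and $w>0$ on $B$, we conclude that $F=0$ on $B$.
\end{proof}

\end{document}
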